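\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\epsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Sharp thresholds for domain walls]{Sharp thresholds and the position of the domain wall in thin nematic liquid crystal films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting domain wall in an illuminated nematic film for every strength $a>0$ of the forcing. Two sharp thresholds separate the shadow wall, the off-center walls and the straight wall. Above the second one the minimizer is unique and exactly odd when the coherence length $\ve$ is small. In the physical model both thresholds equal $\sqrt2$. There we show that the wall crosses the bistable region in the window $a=\sqrt2-\lambda\ve$, and we compute its position from the energy of the Painlev\'e boundary layer.
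\end{abstract}

\maketitle

\section{Introduction}

A thin nematic film, kept slightly below the Fr\'eedericksz voltage and lit by a laser beam, reorients only in the illuminated spot. The molecules can tilt there in two opposite directions, and a domain wall separates the two orientations. In the model studied by Clerc, Kowalczyk and Smyrnelis \cite{CKS}, the tilt is a global minimizer $v\in H^1(\R^2)$ of
\begin{equation}\label{E}
E_a(u)=\int_{\R^2}\frac{\ve}{2}|\nabla u|^2-\frac{\mu(x)}{2\ve}u^2+\frac{u^4}{4\ve}-af_1(x)u,\qquad \ve,a>0,
\end{equation}
and the wall is the zero set of $v$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\ve^2\Delta v+\mu v-v^3+\ve af_1=0.
\end{equation}
As in \cite{CKS}, the functions $\mu(x)=\mu_\rad(|x|)$ and $f(x)=(f_1,f_2)=f_\rad(|x|)x/|x|$ are smooth, with $\mu_\rad$ even and $f_\rad$ odd, and
\begin{equation}\label{hyp}
\begin{cases}
\mu\in L^\infty,\quad \mu_\rad'<0\text{ on }(0,\infty),\quad \mu_\rad(\rho)=0\text{ for some }\rho>0,\\
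f\in L^1\cap L^\infty,\quad f_\rad>0\text{ on }(0,\infty).
\end{cases}
\end{equation}
The bistable region is the disc $D=\{|x|<\rho\}$. We put $D^-=D\cap\{x_1<0\}$ and $\kappa=-\mu_\rad'(\rho)$. In the physical model $\mu$ is a Gaussian minus a constant and $f=-\frac12\nabla\mu$. The energy is invariant under
\[
u\mapsto u^\sharp,\qquad u^\sharp(x_1,x_2)=-u(-x_1,x_2).
\]

Let $Z$ be the set of limit points of the zeros of $v$ as $\ve\to0$. The main result of \cite{CKS}, Theorem 1.2 there, provides two constants $0<a_*\le a^*$ by slicing the energy along horizontal lines. For $a<a_*$, up to the symmetry, $v\to\sqrt{\mu^+}$ and $Z_{\rm sh}\subset Z\subset Z_{\rm sh}\cup\partial D$, where
\[
Z_{\rm sh}=\{|x|=\rho,\ x_1<0\}\cup\{x_1=0,\ |x_2|\ge\rho\}
\]
is the \emph{shadow wall}. The equality $Z=Z_{\rm sh}$ is conjectured. If $f_\rad'(0)\ne0$ and $a>a^*$, then $Z=\{x_1=0\}$, and the transition profile is identified at almost every height. The range $[a_*,a^*]$ is left open. In the physical model $a_*=a^*=\sqrt2$, and the theorem does not say how one wall turns into the other.

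The one dimensional model was analyzed in \cite{CDKSV}, and Sourdis \cite{So} identified the Painlev\'e profile of its shadow kink. The recent paper \cite{SCDK} treats one dimensional profiles $\mu$ with several bumps. It shows that distinct minimizers do not cross and that they are odd for large $a$ at fixed $\ve$, and it locates their zeros away from the threshold values.

Our purpose is to describe the two dimensional wall for all $a>0$, assuming only \eqref{hyp}. We begin with some properties that hold at fixed $\ve$.

\begin{theorem}\label{th1}
Let $\ve>0$.
\begin{itemize}
\item[(i)] Every global minimizer satisfies $v\equiv v^\sharp$, $v>v^\sharp$ or $v<v^\sharp$ in $\R^2$. We call $v$ \emph{normalized} if $v\ge v^\sharp$. In that case $v>0$ in $\{x_1>0\}$.
\item[(ii)] If $a<b$, normalized minimizers satisfy $v_b\le v_a$ in $\{x_1\le0\}$. The normalized minimizer is unique for all but countably many $a$.
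\item[(iii)] There is $a_c(\ve)\in[0,\infty]$ such that no minimizer is odd in $x_1$ for $a<a_c(\ve)$, while for $a>a_c(\ve)$ the minimizer is unique and odd in $x_1$.
\end{itemize}
\end{theorem}

Let $\sigma=2\sqrt2/3$. For $N\subset D$ of locally finite perimeter in $D$, set
\[
\mathcal P(N)=\sigma\int_{D\cap\partial^*N}\mu^{3/2}\dd\mathcal H^1,\qquad
\mathcal V(N)=-2\int_Nf_1\sqrt\mu,\qquad F_a=\mathcal P-a\mathcal V .
\]
We call $N\subset D^-$ \emph{optimal} if it minimizes $F_a$ among the subsets of $D^-$. Define
\begin{equation}\label{apm}
a_-=\inf_{N\subset D^-,\ |N|>0}\frac{\mathcal P(N)}{\mathcal V(N)},\qquad
a_+=\sup_{N\subset D^-,\ |N|<|D^-|}\frac{\mathcal P(D^-)-\mathcal P(N)}{\mathcal V(D^-\setminus N)}.
\end{equation}

\begin{theorem}\label{th2}
Let $v$ denote normalized minimizers.
\begin{itemize}
\item[(i)] Let $\ve\to0$ and $a(\ve)\to a\in(0,\infty)$. Along a subsequence, there is an open optimal set $N$, with smooth boundary in $D$, for which the following holds. Put
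\[
\Omega=\{x_1>0\}\cup(D\setminus\overline N).
\]
On each compact subset of $\Omega$ (resp.\ of $\R^2\setminus\overline\Omega$), $v$ is eventually positive (resp.\ negative) and converges uniformly to $\sqrt{\mu^+}$ (resp.\ $-\sqrt{\mu^+}$). Moreover $Z=\partial\Omega$.
\item[(ii)] The optimal sets increase with $a$, and are unique for all but countably many $a$. We have $0<a_*\le a_-\le a_+<\infty$, and
\[
Z=Z_{\rm sh}\ \text{ if }a<a_-,\qquad Z\cap D^-\ne\emptyset\ \text{ if }a_-<a<a_+,\qquad Z=\{x_1=0\}\ \text{ if }a>a_+ .
\]
\item[(iii)] $\lim_{\ve\to0}a_c(\ve)=a_+$. Thus for $a>a_+$ and small $\ve$ the minimizer is unique and odd in $x_1$, and its zero set is exactly $\{x_1=0\}$. For every $x=(0,x_2)\in D$ we then have
\[
v(x+\ve s)\to\sqrt{\mu(x)}\tanh\big(s_1\sqrt{\mu(x)/2}\big)\quad\text{in }C^2_{\rm loc}(\R^2).
\]
\end{itemize}
\end{theorem}

So the conjecture $Z=Z_{\rm sh}$ holds up to the sharp threshold $a_-$, and no condition on $f_\rad'(0)$ is needed for the straight wall. Sharpness gives $a_+\le a^*$, and the gap can be infinite: the supremum defining $a^*$ in \cite[Lemma 3.2]{CKS} is $+\infty$ when $f_\rad'(0)=0>\mu_\rad''(0)$. The middle regime does occur. Small caps near $(-\rho,0)$ give $a_-\le\kappa/(\sqrt2f_\rad(\rho))$, while $a_+\ge\mathcal P(D^-)/\mathcal V(D^-)$. Hence $a_-<a_+$ if $f_\rad$ has a high, narrow peak at $\rho$.

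When $f=-\frac12\nabla\mu$ and $a=\sqrt2$, the limit problem is degenerate: all the caps $D\cap\{x_1<-t\}$, $0\le t\le\rho$, are optimal. The wall is then selected at the next order, by the layer of width $\ve^{2/3}$ along $\partial D$. Let
\[
\Lambda(\alpha)=\int_0^\alpha\ln(2\cos\pi\tau)\,\dd\tau,
\]
\begin{equation}\label{W}
W_\lambda(t)=\frac{2\lambda}{3}\int_\R\mu^+(t,x_2)^{3/2}\dd x_2+4\kappa\rho\int_0^t\frac{\Lambda(\xi/(2\rho))}{\sqrt{\rho^2-\xi^2}}\,\dd\xi,\qquad 0\le t\le\rho .
\end{equation}

\begin{theorem}\label{th3}
Let $f=-\frac12\nabla\mu$. In the setting of Theorem \ref{th2} (i), suppose that $(\sqrt2-a(\ve))/\ve\to\lambda\in[-\infty,\infty]$. Then $N=D\cap\{x_1<-t\}$, where $t$ is determined as follows.
\begin{itemize}
\item[(i)] If $\lambda$ is finite, $t$ minimizes $W_\lambda$ on $[0,\rho]$.
\item[(ii)] We have $t=\rho$, that is $Z=Z_{\rm sh}$, if and only if $\lambda=+\infty$. If $\lambda\le0$ then $t=0$. In particular $Z=\{x_1=0\}$ at the critical value $a=\sqrt2$.
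\item[(iii)] Assume that $|\mu_\rad'(r)|/r$ is nonincreasing on $(0,\rho)$, as it is for a Gaussian beam, and let
\[
\lambda_c=\frac{\kappa\ln2}{\rho}\Big(\int_0^\rho\sqrt{\mu_\rad}\,\frac{|\mu_\rad'|}{r}\,\dd r\Big)^{-1}.
\]
Then $t=0$ for $\lambda\le\lambda_c$. For $\lambda_c<\lambda<\infty$, $t$ is the only solution in $(0,\rho)$ of
\begin{equation}\label{Phi}
\lambda=\Phi(t):=\frac{4\kappa\rho\,\Lambda(t/(2\rho))}{\sqrt{\rho^2-t^2}\int_\R\big(\sqrt{\mu^+}\,|\partial_1\mu|\big)(t,x_2)\,\dd x_2},
\end{equation}
and it increases continuously from $0$ to $\rho$.
\end{itemize}
\end{theorem}

For the Gaussian beam, the visible part of the wall is therefore a chord. It leaves the center at $a=\sqrt2-\lambda_c\ve+o(\ve)$ and slides to the edge of the spot as $a$ decreases. In particular $a_c(\ve)\ge\sqrt2-\lambda_c\ve-o(\ve)$. We do not prove the reverse inequality: inside the window we locate the limiting wall, but we do not claim exact oddness.

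Weighted perimeters like $\mathcal P$ are familiar from two-component condensates \cite{AR,GR}, and we obtain $F_a$ by the usual $\Gamma$-convergence argument. The main work lies in Theorem \ref{th2} (iii) and Theorem \ref{th3}. For the former we compare the inner variations of $v$ and $v^\sharp$ along a vector field that is an exact rotation near the ends of the wall. For the latter we expand the energy up to $o(\ve)$. The function $\Lambda$ comes from the total integral of the generalized Hastings--McLeod solution, computed by Dai, Xu and Zhang \cite{DXZ}.

\section{General results for minimizers}

In this section $a$ is bounded and $\ve$ is small. Positive constants $c,C$ do not depend on $\ve$. We write $d(x)=\rho-|x|$, so that $cd\le\mu\le Cd$ in $D$.

By \cite[Lemmas 2.1--2.3]{CKS}, global minimizers exist, are smooth, and satisfy
\begin{equation}\label{bd}
|v|\le C(\sqrt{\mu^+}+\ve^{1/3}),\qquad \ve|\nabla v|\le C\min(1,|d|+\ve^{2/3}).
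\end{equation}
The refined gradient bound follows from the first inequality and interior estimates on discs of radius $\ve(|d|+\ve^{2/3})^{-1/2}$. By \cite[Theorem 1.1 (iii)]{CKS}, if $a(\ve)\to a$ then
\begin{equation}\label{out}
v/\ve\to af_1/|\mu|\quad\text{locally uniformly in }\{|x|>\rho\}.
\end{equation}

In $D$ we divide by the background, in the manner of \cite{LM}, and write $w=v/\sqrt\mu$. The local width of a wall is $h=\ve/\sqrt d$. With respect to variations compactly supported in $D$, $w$ minimizes
\begin{equation}\label{Ew}
\int\frac{\ve\mu}2|\nabla w|^2+\frac{\mu^2}{4\ve}(1-w^2)^2+k(x,w),\qquad k=-\frac\ve2\sqrt\mu\,(\Delta\sqrt\mu)w^2-af_1\sqrt\mu\,w .
\end{equation}
Where $d\ge\ve^{2/3}/2$ we have $|w|+h|\nabla w|\le C$. There, after division by $d^{3/2}$, the first two terms of \eqref{Ew} are comparable to $h|\nabla w|^2$ and $(1-w^2)^2/h$, and the third is $O(1/d)$ for bounded arguments.

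\begin{lemma}\label{blow}
\begin{itemize}
\item[(i)] If $d(x)\ge\ve^{2/3}$ and $R\le d(x)/4$, then
\[
\int_{B(x,R)}h|\nabla w|^2+\frac{(1-w^2)^2}h\le CR .
\]
\item[(ii)] If $d(x_\ve)/\ve^{2/3}\to\infty$, a subsequence of $w(x_\ve+\ve s/\sqrt{\mu(x_\ve)})$ converges in $C^2_{\rm loc}(\R^2)$ to $\pm1$ or to $U(s\cdot\nu+s_0)$, where $U(t)=\tanh(t/\sqrt2)$, $|\nu|=1$ and $s_0\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $R\le h$ use the pointwise bounds. Otherwise compare $w$ with the function equal to $1$ in $B(x,R)$, joined to $w$ across an annulus of width $h$.

(ii) Since $h/d\to0$, elliptic estimates give a limit, which is a bounded minimal solution of $\Delta W=W^3-W$ in $\R^2$. By \cite{Sa}, the listed functions are the only such solutions.
\end{proof}

The next lemma is a density estimate of Caffarelli--C\'ordoba type \cite{CC}. We need it uniformly up to the boundary layer.

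\begin{lemma}\label{dens}
There are $L_0,C_0,c_0>0$ with the following property. If $d=d(x)\ge L_0\ve^{2/3}$ and $\pm v(x)\ge0$, then $C_0h\le d/4$ and
\[
\int_{B(x,R)}v^\pm\ge c_0\sqrt d\,R^2\qquad\text{for }C_0h\le R\le d/4 .
\]
\end{lemma}

\begin{proof}
We treat $v(x)\le0$; the other case is the same. Write $B_R=B(x,R)$. For $L_0$ large, Lemma \ref{blow} (ii) shows that at points $y\in B_{d/2}$
\begin{equation}\label{loc}
|w(y)|\le\tfrac12\ \Rightarrow\ |\nabla w(y)|\ge\frac ch,\qquad\quad w(y)\le\tfrac12\ \Rightarrow\ \int_{B(y,Ch)}w^-\ge ch^2 .
\end{equation}
For $h\le R\le d/4$ let
\[
V(R)=|B_R\cap\{w<\tfrac12\}|\ge ch^2,\qquad Y=\frac{V(R+h)-V(R)}h+\frac{V(R)}d .
\]
Let $\chi$ be a cutoff with $\chi=1$ in $B_R$, $\chi=0$ outside $B_{R+h}$ and $|\nabla\chi|\le C/h$. The competitor $w+\chi(\max(|w|,\frac12)-w)$ differs from $w$ only on $\{w<\frac12\}$. In $B_R$ it does not increase the first two terms of \eqref{Ew}, and it removes the gradient term on $\{|w|<\frac12\}$. By minimality and \eqref{loc},
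\[
|B_R\cap\{|w|<\tfrac12\}|\le ChY .
\]
The Sobolev inequality $\|\varphi\|_2\le C\|\nabla\varphi\|_1$, applied to $\chi\min(1,(\frac12-w)^+)$, now gives $|B_R\cap\{w\le-\frac12\}|\le CY^2$. Thus $V\le C(hY+Y^2)$, and since $V\ge ch^2$ we get $V^{1/2}\le CY$.

For $R\le c_1d$, with $c_1$ small, the term $V/d$ can be absorbed. Then $V(R+h)\ge V(R)+chV(R)^{1/2}$, and iteration gives $V(R)\ge cR^2$. With a smaller $c$ this holds up to $R=d/4$. Finally, integrate the second estimate in \eqref{loc} over $y\in B_{R/2}\cap\{w<\frac12\}$.
\end{proof}

We also have to exclude thin tongues of the wrong sign along $\partial D$. These are invisible in the limit energy.

\begin{lemma}\label{tongue}
Let $\ve\to0$ with $a\ge a_0>0$. Let $B=B(\xi,3R_0)$, where $|\xi|=\rho$ and $\overline B\subset\{x_1<0\}$. Suppose that for each $\delta>0$, eventually $v<0$ on $B\cap\{d\ge\delta\}$. Then eventually $v<0$ on $B(\xi,R_0)$.
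\end{lemma}

\begin{proof}
Let $\varphi$ be Lipschitz and equal to $1$ outside $B$. Comparing $v$ with $\varphi v^+-v^-$, and testing \eqref{EL} with $(\varphi^2-1)v^+$, we find
\begin{equation}\label{flip}
a\int|f_1|v^+(1-\varphi)^2\le\int\ve(v^+)^2|\nabla\varphi|^2+\frac{(v^+)^4}{2\ve}(1-\varphi^2)^2 .
\end{equation}
Suppose that $B(x,R)\subset B$, that $\ve^{2/3}\le\delta\le R$, and that $d\le\delta$ on $B(x,R)\cap\{v\ge0\}$. Then $v^+\le C\sqrt\delta$ in this disc. Put $M(r)=\int_{B(x,r)}v^+$ and $l=\ve/\sqrt\delta\le\delta$. Let $\varphi$ pass from $-1$ to $1$ across $B(x,r+l)\setminus B(x,r)$. Then \eqref{flip} gives $M(r)\le C\frac\delta l(M(r+l)-M(r))$ for $r+l\le R$. By iteration,
\begin{equation}\label{decay}
M(\delta)\le Ce^{-cR/\delta}R^2\sqrt\delta .
\end{equation}

Take $R=K\delta$, with $K$ a large constant. If $\delta\ge2L_0\ve^{2/3}$, $v(x)\ge0$ and $d(x)\ge\delta/2$, then Lemma \ref{dens} gives $M(\delta)\ge c\delta^{5/2}$, which contradicts \eqref{decay}. So a bound $d\le\delta$ on $\{v\ge0\}$ in a disc centered at $\xi$ improves to $d\le\delta/2$ when the radius is reduced by $K\delta$. Starting from $\delta=R_0/(2K)$ and iterating, we get $d\le2L_0\ve^{2/3}$ on $B(\xi,2R_0)\cap\{v\ge0\}$.

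Now \eqref{decay} with $R=R_0$ yields $M(\ve^{2/3})\le C\exp(-c\ve^{-2/3})$ for every $x\in B(\xi,R_0)$. If $v(x)=0$, then $|v|\le C\ve^2$ on $B(x,\ve^3)$, and so $\Delta v\ge1$ there by \eqref{EL}. The mean value inequality gives $M(\ve^3)\ge c\ve^{12}$, a contradiction. Hence $v$ has no zero in $B(\xi,R_0)$, and it is negative there by \eqref{out}.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

We split $v=p+q$ into its even and odd parts with respect to $x_1$. Then $v^\sharp=q-p$, and
\begin{equation}\label{pq}
\ve^2\Delta p=(p^2+3q^2-\mu)p,\qquad \ve^2\Delta q=(q^2+3p^2-\mu)q-\ve af_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $H=\{x_1>0\}$. The pair $(p,q)$ minimizes, in $H^1(H)\times H^1_0(H)$,
\[
\tfrac12E_a=\int_H\frac\ve2(|\nabla p|^2+|\nabla q|^2)-\frac\mu{2\ve}(p^2+q^2)+\frac{p^4+6p^2q^2+q^4}{4\ve}-af_1q .
\]

(i) Comparison with $(|p|,|q|)$ shows that $q\ge0$ in $H$ and that $(|p|,q)$ is a minimizer too. By \eqref{pq} and the strong maximum principle, $q>0$ in $H$, and $p$ vanishes either identically or nowhere. Since $v-v^\sharp=2p$, (i) follows.

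(ii) Let $(p,q)$ and $(\tilde p,\tilde q)$ be normalized minimizers for $a$ and $b$, where $a\le b$. Use $(p\vee\tilde p,q\wedge\tilde q)$ as a competitor for $a$, and $(p\wedge\tilde p,q\vee\tilde q)$ for $b$. The sum of the two coupling terms $p^2q^2$ does not increase. Hence the sum of the two integrals decreases by at least $(b-a)\int_Hf_1(q-\tilde q)^+$. It follows that both competitors are minimizers, and that $q\le\tilde q$ in $H$ if $a<b$. In that case $(p\vee\tilde p,q)$ and $(p,q)$ both solve the second equation in \eqref{pq}, so $\tilde p\le p$. Since $v(-x_1,x_2)=(p-q)(x)$, this proves the monotonicity.

The function $a\mapsto\min E_a$ is concave, and $-2\int_Hf_1q$ is a supergradient for each minimizer. Outside a countable set of $a$, this number is therefore the same for all minimizers. Applying this to the two competitors with $a=b$ gives $q=\tilde q$, and then $p=\tilde p$ by \eqref{pq}.

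(iii) Let $a_c(\ve)$ be the infimum of those $a$ for which some minimizer has $p=0$. The inequality $\tilde p\le p$ shows that all minimizers are odd for $a>a_c(\ve)$. Uniqueness follows because, for $p=0$ and $q\geq0$, the energy is strictly convex in $q^2$.
\end{proof}

From now on $v$ is normalized. We use the renormalized energy
\[
\mathcal E_a(u)=E_a(u)+\int_D\frac{\mu^2}{4\ve}=\int_{\R^2}g(u)-af_1u,\qquad g(u)=\frac\ve2|\nabla u|^2+\frac{(u^2-\mu^+)^2+2\mu^-u^2}{4\ve}\ge0 .
\]
With $P(u)=\sqrt2\ve\partial_1u+u^2-\mu$ and $G(u)=\mu u-u^3/3$, the usual Bogomolny completion of the square reads
\begin{equation}\label{bog}
g(u)=\frac{P(u)^2}{4\ve}+\frac\ve2(\partial_2u)^2+\frac{\partial_1G(u)-u\,\partial_1\mu}{\sqrt2}\qquad\text{in }D .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2} (i)]
We use the Modica--Mortola theorem with weights \cite{Bo}. On each disc $D_\delta=\{d>\delta\}$, the first two terms of \eqref{Ew} $\Gamma$-converge in $L^1$ to $\sigma\int_{D_\delta\cap\partial^*N}\mu^{3/2}$, where the limit function is $1-2\cdot\mathbf 1_N$. Sequences of bounded energy are precompact. For uniformly bounded $w$ of bounded energy, these two terms differ from $\int_{D_\delta}g(\sqrt\mu\,w)$ by $o(1)$.

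Let $N'\subset D$ have $\mathcal P(N')<\infty$, and take a recovery sequence $w_\ve$ on $D_\delta$ with $|w_\ve|\le1$. Let $\varphi=1$ for $d\le\delta$, $\varphi=-1$ for $d\ge\delta+\ve/\sqrt\delta$, and let $\varphi$ be affine in $d$ in between. The function $\psi=\min(\sqrt{\mu^+},\ve^{-1/3}\mu^+)$ has $\int g(\psi)=O(\ve|\ln\ve|)$. Testing with $\psi\max(w_\ve,\varphi)$, understood as $\psi$ outside $D_\delta$, gives
\[
\limsup\mathcal E_{a(\ve)}(v)\le F_a(N')+C\delta^{3/2}.
\]
In particular $\int g(v)$ is bounded. So a subsequence of $w$ converges a.e.\ in $D$ to some $1-2\cdot\mathbf 1_N$, and $N\subset D^-$ by Theorem \ref{th1}. By \eqref{bd}, $\int f_1v\to\mathcal V(N)$. Since $g\ge0$, we get $\liminf\mathcal E_{a(\ve)}(v)\ge F_a(N)$. Thus $N$ minimizes $F_a$ among \emph{all} subsets of $D$, and hence so does every optimal set.

Locally in $D$, the set $N$ minimizes the ordinary perimeter in discs of radius $r$ up to an error $Cr^2$. By \cite{Ta} it has an open representative with $C^1$ boundary in $D$. This boundary is smooth by its Euler--Lagrange equation.

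Lemma \ref{dens} gives the sign of $v$ on compact subsets of $N$ and of $D\setminus\overline N$. The sign is given by Theorem \ref{th1} in $\{x_1>0\}$, by \eqref{out} in $\{x_1<0,\,|x|>\rho\}$, and by Lemma \ref{tongue} near the points of $\partial D\setminus\overline\Omega$. Uniform convergence follows from Lemma \ref{blow} (ii) and \eqref{bd}. In particular $Z\subset\partial\Omega$. Conversely, a point of $\partial\Omega$ lies in the closure of $N$ or of $\{x_1<0,\,|x|>\rho\}$. So $v$ eventually takes both signs in every disc around it, and the point belongs to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} (ii)]
Let $N$ and $\tilde N$ be optimal for $a$ and $b$, where $a\le b$. Submodularity of the perimeter gives
\[
F_a(N\cap\tilde N)+F_b(N\cup\tilde N)\le F_a(N)+F_b(\tilde N)-(b-a)\mathcal V(N\setminus\tilde N).
\]
Monotonicity, and uniqueness outside a countable set, follow as in Theorem \ref{th1}.

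By \eqref{apm}, $\emptyset$ is the only optimal set for $a<a_-$ and is not optimal for $a>a_-$. Likewise $D^-$ is the only optimal set for $a>a_+$ and is not optimal for $a<a_+$. Together with (i) this gives the three cases. Clearly $a_-\le\mathcal P(D^-)/\mathcal V(D^-)\le a_+$. For $a<a_*$ we have $N=\emptyset$ by \cite[Theorem 1.2]{CKS}, so $a_*\le a_-$.

To bound $a_+$, let $\Xi=\mu^{3/2}(\cos(Kx_1x_2),\sin(Kx_1x_2))$. Then $\dv\Xi=x_1\sqrt\mu\,\Theta$, where $\Theta\in C(\overline D)$ and $\Theta(0)=\frac32\mu_\rad''(0)+K\mu(0)$. Fix $K$ with $\Theta(0)>0$. In $D^-$ we then have $\dv\Xi\le0$ near the origin, and so $\dv\Xi\le C|f_1|\sqrt\mu$ everywhere. The divergence theorem gives $\mathcal P(N)\ge\sigma\int_N\dv\Xi$, with equality for $N=D^-$. There is no contribution from $\partial D$, where $\Xi$ vanishes. Hence $\mathcal P(D^-)-\mathcal P(N)\le C\mathcal V(D^-\setminus N)$, and $a_+<\infty$.
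\end{proof}

For part (iii) we fix $a>a_+$ and establish three lemmas. The first concerns the Jacobi operator of the straight wall. Writing $\mu,f$ for $\mu_\rad(t),f_\rad(t)$, it is
\[
\mathcal A_a\zeta=-\sigma\mu\zeta''+\sqrt2\,\frac{\mu'}t(\zeta-t\zeta')+2a\frac ft\zeta .
\]

\begin{lemma}\label{jac}
There are $t_1\in(0,\rho)$ and an even $C^{1,1}$ function $\zeta$, proportional to $|t|$ for $|t|\ge t_1$, such that $\mathcal A_a\zeta\ge c>0$ a.e.\ in $[-\rho-2,\rho+2]$.
\end{lemma}

\begin{proof}
Let $\varphi$ have compact support in $(-\rho,\rho)$. The second derivative of $F_b(D\cap\{x_1<\tau\varphi(x_2)\})$ at $\tau=0$ is
\[
Q_b(\varphi)=\int\sigma\mu^{3/2}\varphi'^2+\sqrt\mu\,\frac{\sqrt2\mu'+2bf}t\varphi^2=\int\sqrt\mu\,\varphi\,\mathcal A_b\varphi .
\]
Since $D^-$ is optimal for $b=a_+$, we have $Q_{a_+}\ge0$. Therefore
\begin{equation}\label{Q}
Q_a(\varphi)\ge2(a-a_+)\int\sqrt\mu\,\frac ft\varphi^2 .
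\end{equation}
Let $\zeta_\tau$ be the even solution of $\mathcal A_a\zeta_\tau=\tau$ on $(-\rho,\rho)$ with $\zeta_\tau(0)=1$. Then $\zeta_0>0$, since otherwise its restriction between its first zeros would violate \eqref{Q}.

If $\zeta_0/t$ were nonincreasing on $(0,\rho)$, then $\zeta_0$ would be bounded. Cutting it off at distance $\delta$ from $\pm\rho$ would give $Q_a(\chi\zeta_0)=\sigma\int\mu^{3/2}\zeta_0^2\chi'^2=O(\sqrt\delta)$, again violating \eqref{Q}. So $t\zeta_0'-\zeta_0$, which equals $-1$ at $0$, is positive somewhere in $(0,\rho)$.

Hence for small $\tau>0$ there is $t_1\in(0,\rho)$ with $t_1\zeta_\tau'(t_1)=\zeta_\tau(t_1)>0$. Put $\zeta=\zeta_\tau$ on $[-t_1,t_1]$ and $\zeta=\zeta_\tau(t_1)|t|/t_1$ outside. For $|t|>t_1$ we have $\mathcal A_a\zeta=2af\zeta/t>0$.
\end{proof}

Assume now, for a contradiction, that $p>0$ along a sequence $\ve\to0$. Put
\[
m=\int_{|x|<\rho+2}p,\qquad \Sigma=\{0\}\times[-\rho,\rho].
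\]
The number $m$ may be arbitrarily small, so all errors must be estimated relative to it. By \eqref{pq} and Harnack's inequality, $\ve|\nabla p|\le Cp$. By parts (i) and (ii), eventually $|q|>p$ on each compact subset of $\{x_1\ne0\}$.

\begin{lemma}\label{conc}
For every neighborhood $O$ of $\Sigma$, $\int_{\{|x|<\rho+2\}\setminus O}p\le C\ve^2m$.
\end{lemma}

\begin{proof}
For bounded Lipschitz $\psi$, the equation for $p$ gives
\[
\int\ve^2|\nabla(\psi p)|^2+(p^2+3q^2-\mu)\psi^2p^2=\ve^2\int|\nabla\psi|^2p^2 .
\]
Suppose that $\psi$ has compact support in $\{x_1\ne0\}$. Picone's inequality $\int|\nabla\varphi|^2\ge-\int\varphi^2\Delta q/q$ bounds the left side from below by
\[
\int\Big(2q^2-2p^2+\frac{\ve af_1}q\Big)\psi^2p^2\ge c\ve\int\psi^2p^2 .
\]
If $\psi$ is supported in $\{|x|\ge\rho'\}$ with $\rho'>\rho$, the left side is at least $c\int\psi^2p^2$. Using one cutoff of each kind, we obtain $\int_{\R^2\setminus O}p^2\le C\ve\int_{\R^2\setminus O'}p^2$ for neighborhoods $O'\Subset O$ of $\Sigma$. Six iterations give $\int_{\R^2\setminus O}p^2\le C\ve^6\int_{\R^2}p^2$. In particular
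\[
\int_{\R^2}p^2\le2\int_{|x|<\rho+1}p^2\le C\ve^{-2}m^2,
\]
where the last step uses Harnack's inequality. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

For an expression $F(u)$ we write $[F]=F(v)-F(v^\sharp)$. Let
\[
\mathcal D=|[P]|+\ve|\partial_2p|=2|\sqrt2\ve\partial_1p+2qp|+\ve|\partial_2p| .
\]
This function is even in $x_1$, and $\mathcal D\le Cp$.

\begin{lemma}\label{defect}
Let $K\subset D$ be a closed disc centered at $0$. Then $\min(|P(v)|,|P(v^\sharp)|)\to0$ uniformly on $K$, and
\[
\int_K\Big(1+\frac{|x_1|}\ve\Big)\mathcal D=o(m).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q=|P(v)|+\ve|\partial_2v|$ and $\varrho=\operatorname{dist}(\cdot,\{v=0\})/\ve$. On compact subsets of $D$,
\begin{equation}\label{Qdec}
\mathcal Q\le C(e^{-c\varrho}+\ve).
\end{equation}
Indeed, where $\varrho$ is large, $|w|\ge\frac12$ by Lemma \ref{blow}. There $\phi=|v|-\sqrt\mu$ solves $\ve^2\Delta\phi=|v|(|v|+\sqrt\mu)\phi+O(\ve)$, and \eqref{Qdec} follows from the maximum principle and interior gradient estimates.

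\emph{Step 1. For fixed $A$, $\mathcal Q\to0$ and $\mathcal D/p\to0$ uniformly on $K\cap\{|x_1|\le A\ve\}$.}

Blow up at points $(0,x_2)\in K$ as in Lemma \ref{blow} (ii). The limit $W$ is nonnegative for $s_1>0$. So $W=1$, or $W=U(s_1+s_0)$ with $s_0\ge0$. In both cases $\mathcal Q\to0$ and $\mathcal D\to0$. Unless $W=U(s_1)$, the rescaled $p$ has a positive limit and we are done.

If $W=U(s_1)$, the rescaled $p/p(0,x_2)$ converges in $C^1_{\rm loc}$, along a subsequence, to a positive solution of $\Delta\varphi=(3U^2-1)\varphi$ in $\R^2$. The quotient $\omega=U'/\varphi$ solves $\dv(\varphi^2\nabla\omega)=0$, and $\varphi\omega$ is bounded. By the planar Liouville theorem of \cite{BCN}, $\omega$ is constant. Since $\sqrt2U''+2UU'=0$, we get $\mathcal D/p\to0$.

Step 1 and \eqref{Qdec} show that $P(v)\to0$ uniformly on $K\cap\{x_1\ge0\}$. As $P(v^\sharp)(x)=P(v)(-x_1,x_2)$, the first assertion of the lemma follows.

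\emph{Step 2. Fix a small $\delta>0$. If $x=x_\ve\in K$, $-\delta\le x_1<0$, $R=|x_1|/8$ and $R/\ve\to\infty$, then}
\begin{equation}\label{whit}
\frac R\ve\int_{B(x,R)}\mathcal D=o(1)\int_{B(x,4R)}p .
\end{equation}

It is enough to argue along subsequences. Suppose first that $v<0$ in $B(x,3R)$. In $B(x,2R)$ we have $w\to-1$ and $q<v$, so $\ve^2\Delta p\ge cp$. Testing with a cutoff gives $\int_{B(x,R)}p\le C(\ve/R)^2\int_{B(x,2R)}p$, which implies \eqref{whit}.

Otherwise $v\ge0$ somewhere in $B(x,3R)$, and then $R\to0$ by parts (i) and (ii). Since $2p\ge v^+$ in $\{x_1<0\}$, Lemma \ref{dens} gives $\int_{B(x,4R)}p\ge cR^2$. Moreover $\mathcal D(y)\le\mathcal Q(y)+\mathcal Q(-y_1,y_2)$. It thus suffices to prove that $\int_{B'}\mathcal Q=o(\ve R)$, where $B'=B((0,x_2),9R)$.

The functions $y\mapsto w((0,x_2)+Ry)$ locally minimize Modica--Mortola functionals with parameter $\ve/R\to0$. The coefficients tend to constants and the lower order term tends to zero. We apply the standard convergence theorem for local minimizers \cite{Mo}, which follows from $\Gamma$-convergence by gluing recovery sequences across an annulus. A subsequence converges in $L^1_{\rm loc}$ to $1-2\cdot\mathbf 1_{N'}$, where $N'$ is locally perimeter minimizing in $\R^2$, and the energy measures converge to $\sigma\lim\mu(0,x_2)^{3/2}$ times the length measure on $\partial N'$.

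As $N'\subset\{y_1\le0\}$, it is empty or a half-plane $\{y_1<{\rm const}\}$. In either case the rescaled measures $g(v)$ and $\partial_1G(v)/\sqrt2$ have the same limit. Then \eqref{bog} gives
\[
\int_{B'}\mathcal Q^2=o(\ve R).
\]
Each disc of radius $\ve$ around a zero of $v$ carries energy at least $c\ve$. So Lemma \ref{blow} (i) and a covering argument give $|B'\cap\{\varrho\le j\}|\le Cj^2\ve R$ for $j\ge1$; for $j\ve\ge R$ this is trivial. We use the Cauchy--Schwarz inequality on $\{\varrho\le j\}$ and \eqref{Qdec} elsewhere, and obtain
\[
\frac1{\ve R}\int_{B'}\mathcal Q\le j\,o(1)+C\sum_{i\ge j}i^2e^{-ci}+CR .
\]
Letting $\ve\to0$ and then $j\to\infty$ proves \eqref{whit}.

\emph{Step 3.} Given $\tau>0$, Step 2 provides $A$ such that, for small $\ve$, the factor $o(1)$ in \eqref{whit} is at most $\tau$ on all of $K\cap\{A\ve\le-x_1\le\delta\}$. Cover this set by discs $B(x,R)$ such that the discs $B(x,4R)$ have bounded overlap. Its contribution to the integral, and that of its mirror image, is then at most $C\tau m$. The region $|x_1|\le A\ve$ contributes $o(m)$ by Step 1. The region $|x_1|\ge\delta$ contributes $O(\ve m)$ by Lemma \ref{conc}.
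\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{th2} (iii)]
Let $e(u)=\frac\ve2|\nabla u|^2+\frac{(\mu-u^2)^2}{4\ve}-af_1u$. For a solution $u$ of \eqref{EL} and a compactly supported Lipschitz field $\Xi$, multiplication by $\Xi\cdot\nabla u$ gives
\[
\int e(u)\dv\Xi-\ve\sum_{i,j}\partial_i\Xi_j\,\partial_iu\,\partial_ju+\frac{\mu-u^2}{2\ve}\,\Xi\cdot\nabla\mu-au\,\Xi\cdot\nabla f_1=0 .
\]
With $\zeta$ from Lemma \ref{jac}, take
\[
\Xi=\chi\,\Xi_0,\qquad \Xi_0=\big(\zeta(x_2),-x_1\zeta'(x_2)\big).
\]
Here $\chi\ge0$ is smooth and equals $1$ near $\Sigma$. Its support is so close to $\Sigma$ that it lies in $\{|x|<\rho+2\}$ and meets $\{|x_2|\le t_1\}$ only inside $D$. Note that $\Xi_0$ is a rotation field on each of the half-planes $\pm x_2>t_1$.

Subtract the identities for $v$ and $v^\sharp$. The terms containing $\nabla\chi$ are $O(p/\ve)$, so they contribute $O(\ve m)$ by Lemma \ref{conc}. With $T(u)=e(u)-\ve(\partial_2u)^2$ we are left with
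\begin{equation}\label{inner}
\int\chi\Big\{-x_1\zeta''\,[T]+x_1\frac{\mu_\rad'(|x|)}{|x|}(\zeta-x_2\zeta')\Big[\frac{\mu-u^2}{2\ve}\Big]-2ap\,\Xi_0\cdot\nabla f_1\Big\}=o(m).
\end{equation}
The first two terms vanish for $|x_2|>t_1$, so they are supported in a compact subset of $D$. There, by the definition of $P$ and by \eqref{bog},
\begin{gather*}
\Big[\frac{\mu-u^2}{2\ve}\Big]=\sqrt2\,\partial_1p+O(\mathcal D/\ve),\qquad [T]=\frac{\partial_1[G]}{\sqrt2}+O(\mathcal D/\ve+p),\\
[G]=\frac43\mu p+\frac{\sqrt2\ve}6\partial_1[u^2]-\frac13[uP].
\end{gather*}
Moreover $[u^2]=O(p)$ and $|[uP]|\le C\mathcal D+2p\min(|P(v)|,|P(v^\sharp)|)$. By Lemma \ref{conc}, $\int_{|x|<\rho+2}|x_1|p=o(m)$. Let $\Theta$ have compact support in $D$, with $\Theta$, $\partial_1\Theta$, $\partial_1^2\Theta$ bounded. Integration by parts in $x_1$ and Lemma \ref{defect} give
\[
\int x_1\Theta\Big[\frac{\mu-u^2}{2\ve}\Big]=-\sqrt2\int\Theta p+o(m),\qquad \int x_1\Theta\,[T]=-\sigma\int\Theta\mu p+o(m).
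\]
We insert these in \eqref{inner}, and evaluate the coefficients at $x_1=0$ at the cost of another $o(m)$. The result is
\[
\int\chi\,p\,(\mathcal A_a\zeta)(x_2)=o(m).
\]
By Lemmas \ref{jac} and \ref{conc}, the left side is at least $cm$. This is the desired contradiction.

Thus $\limsup a_c(\ve)\le a_+$. If $a<a_+$, the minimizers cannot be odd along a sequence $\ve\to0$, because $D^-$ is not optimal. So $a_c(\ve)\to a_+$. The profile follows from Lemma \ref{blow} (ii), since $v$ has the sign of $x_1$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

We first study the boundary layer in one dimension. For $\alpha>-\frac12$, the equation $y''=sy+2y^3-\alpha$ has a real solution $y_\alpha$ without poles on $\R$, the generalized Hastings--McLeod solution \cite{CKV}. It satisfies
\begin{equation}\label{HM}
y_\alpha=\sqrt{-s/2}-\frac\alpha{2s}+O(|s|^{-5/2})\quad(s\to-\infty),\qquad y_\alpha=\frac\alpha s+O(s^{-4})\quad(s\to+\infty);
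\end{equation}
see \cite[Section 1.2]{DXZ}. By the equation and interpolation, both remainders have derivatives $O(s^{-2})$. In this notation, \cite[Theorem 1.1]{DXZ} states that
\begin{equation}\label{I}
\begin{split}
I(\alpha)&:=\lim_{L\to\infty}\Big(\int_{-L}^Ly_\alpha-\frac{\sqrt2}3L^{3/2}-\frac{3\alpha}2\ln L\Big)\\
&=\frac12\ln(2\pi)-\ln\Gamma\Big(\alpha+\frac12\Big)-\frac\alpha2\ln2 .
\end{split}
\end{equation}
For $\alpha=0$ see also \cite{BBDI}.

Let $|\alpha|\le\frac12$ and $L,M\ge1$. For a function $z(s)$ put $b=z^2+s/2$ and
\begin{gather*}
\mathcal L_\alpha(z)=\frac{z'^2+sz^2+z^4}2+\frac{(s^-)^2}8-\alpha z,\qquad B_\alpha(s,z)=-2\alpha\Big(\frac{z^3}3+\frac{sz}2\Big)+(1-4\alpha^2)\frac b{4s},\\
J_\alpha(z;L,M)=\int_{-L}^M\mathcal L_\alpha(z)\,\dd s+B_\alpha(-L,z(-L))-\frac{1-4\alpha^2}{16}\ln L+\frac{\alpha^2}2\ln M .
\end{gather*}
The term $B_\alpha$ is the one that the interior of $D$ will produce. Note that $J_\alpha(-z)=J_{-\alpha}(z)$. With $X=z'-z/(2s)$ and $Y=b+\alpha z/s$, differentiation gives
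\begin{align}
\partial_LJ_\alpha&=\frac{X^2+Y^2}2+2\alpha XY+(1-4\alpha^2)\frac b{8s^2}&&\text{at }s=-L,\label{dL}\\
\partial_MJ_\alpha&=\frac{z'^2+z^4}2+\frac s2\Big(z-\frac\alpha s\Big)^2&&\text{at }s=M.\label{dM}
\end{align}
If $b<0$, then $z^2<|s|/2$ and so $b\ge-|Y|-|s|^{-1/2}$. Hence
\begin{equation}\label{coer}
\partial_LJ_\alpha\ge\frac{1-2|\alpha|}4(X^2+Y^2)-CL^{-5/2}.
\end{equation}
For $z=y_\alpha$ the right sides of \eqref{dL} and \eqref{dM} are integrable. So the \emph{line tension}
\[
\gamma(\alpha)=\lim_{L,M\to\infty}J_\alpha(y_\alpha;L,M),\qquad|\alpha|<\tfrac12,
\]
is well defined. For a large fixed constant $K_0$, set
\begin{align*}
\underline J_L(\alpha)&=\inf\{J_\alpha(z;L,L):\ z(-L)\ge0,\ |z|\le K_0\text{ on }[-1,1]\},\\
\overline J_L(\alpha)&=\inf\{J_\alpha(z;L,L):\ z(-L)=\sqrt{L/2}+\alpha/(2L),\ z(L)=\alpha/L\}.
\end{align*}

\begin{lemma}\label{oneD}
We have $|\underline J_L|\le C$ and $\overline J_L\le C$, uniformly in $L\ge1$ and $|\alpha|\le\frac12$. For $|\alpha|<\frac12$,
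\[
\limsup_{L\to\infty}\overline J_L(\alpha)\le\gamma(\alpha)\le\liminf_{L\to\infty}\underline J_L(\alpha),\qquad \gamma(-\alpha)-\gamma(\alpha)=\Lambda(\alpha).
\]
\end{lemma}

\begin{proof}
Fix smooth functions $z_0,\psi$ with $z_0=\sqrt{-s/2}$, $\psi=-1/(2s)$ for $s\le-1$, and $z_0=0$, $\psi=1/s$ for $s\ge1$. By \eqref{dL} and \eqref{dM}, the competitor $z_0+\alpha\psi$ gives the uniform upper bounds. The lower bound follows from \eqref{dM} and \eqref{coer}. Correcting $y_\alpha$ by $O(L^{-5/2})$ on unit intervals at both ends gives $\limsup\overline J_L\le\gamma$.

\emph{The inequality $\gamma\le\liminf\underline J_L$.} Let $y=y_\alpha$ and $\Pi=y^2+s/2-y'$; this is the classical substitution leading to Painlev\'e XXXIV. We have $\Pi'=-2y\Pi+\alpha+\frac12$, and $\Pi\sim(\alpha+\frac12)(2|s|)^{-1/2}$ at $-\infty$. So $\Pi$ has no first zero, and $\Pi>0$ on $\R$. For $\phi=z-y$, direct expansion gives
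\begin{equation}\label{cal}
\mathcal L_\alpha(z)-\mathcal L_\alpha(y)=\tfrac12(\phi'-2y\phi-\phi^2)^2+\Pi\phi^2+\big(y'\phi+y\phi^2+\tfrac13\phi^3\big)'.
\end{equation}

Let $z$ be admissible for $\underline J_L$, with $J_\alpha(z;L,L)\le C$. By \eqref{dM} and \eqref{coer},
\[
\int_{-L}^{-1}(X^2+Y^2)+\int_1^Ls\Big(z-\frac\alpha s\Big)^2\le C_\alpha .
\]
Hence there are $L',M\in[L/2,L]$ with $Y(-L')=O(L^{-1/2})$ and $z(M)=O(1/L)$. The former gives $|z(-L')|=\sqrt{L'/2}+O(1/L)$.

We claim that $z(-L')>0$ for large $L$. Otherwise $\omega=z\sqrt{2/|s|}$ passes from $0$ to $-\frac12$, staying between these values, on a subinterval of $[-L,-L']$. There $|Y|\ge cL$ and $|X|\ge c\sqrt L|\omega'|$. This gives $\int|XY|\ge cL^{3/2}$, which is impossible.

Thus $\phi=O(1/L)$ at $-L'$ and at $M$. At these points the boundary terms from \eqref{cal} are $O(L^{-3/2})$, and so is $B_\alpha(-L',z)-B_\alpha(-L',y)$. Therefore
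\[
J_\alpha(z;L,L)\ge J_\alpha(z;L',M)-o(1)\ge J_\alpha(y;L',M)-o(1)=\gamma(\alpha)-o(1).
\]
This holds for any $K_0$. In particular $\gamma\le C$.

\emph{The identity for $\gamma$.} The inequality just proved gives, for $|\alpha+\tau|<\frac12$,
\[
\gamma(\alpha+\tau)\le\Psi_\alpha(\tau):=\lim_{L\to\infty}J_{\alpha+\tau}(y_\alpha+\tau\psi;L,L).
\]
Under this perturbation $X$ and $Y$ change by $s^{-2}$ times a polynomial in $\alpha,\tau$, and $z-\alpha/s$ is unchanged for $s\ge1$. By \eqref{dL} and \eqref{dM}, the limit exists and is a polynomial in $\tau$. Its coefficients are bounded in terms of
\[
\|y_\alpha\|_{H^1(-1,1)},\qquad \int_{-\infty}^{-1}(X^2+Y^2),\qquad \int_1^\infty(y_\alpha'^2+y_\alpha^4).
\]
These quantities are locally bounded for $|\alpha|<\frac12$. This follows from $\gamma\le C$, \eqref{dM}, \eqref{coer} and the coercivity of $J_\alpha(\cdot\,;1,1)$. The latter holds because $\frac13|z(-1)|^3\le\int_{-1}^1\frac12(z'^2+z^4)+C|z|^3$.

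To find $\Psi_\alpha'(0)$, differentiate at finite $L$. Since $y_\alpha$ solves the Euler--Lagrange equation, the variation of $z$ leaves only boundary terms, which tend to $0$. The explicit dependence on $\alpha$ gives $-\int_{-L}^Ly_\alpha+\frac{\sqrt2}3L^{3/2}+\frac{3\alpha}2\ln L+o(1)$. Thus
\[
\gamma(\alpha+\tau)\le\gamma(\alpha)-\tau I(\alpha)+C\tau^2
\]
locally uniformly. Exchanging $\alpha$ and $\alpha+\tau$ shows that $\gamma'=-I$. By \eqref{I} and the reflection formula for $\Gamma$, $I(\alpha)+I(-\alpha)=\ln(2\cos\pi\alpha)$. Integration completes the proof.
\end{proof}

We return to the plane, with $f=-\frac12\nabla\mu$. In polar coordinates near $\partial D$ we write
\[
r=\rho+\ell s,\quad u=\beta\,z(s,\theta),\qquad \ell=\kappa^{-1/3}\ve^{2/3},\quad \beta=\sqrt2(\kappa\ve)^{1/3},\quad \alpha(\theta)=\tfrac12\cos\theta .
\]
For fixed large $L$ we split the plane into the interior $D_{\rm in}=\{d>L\ell\}$, the layer $\{|d|\le L\ell\}$, and the exterior. Given $u$, put $w=u/\sqrt\mu$ in $D_{\rm in}$ and
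\begin{align*}
\mathcal I(u)&=\int_{D_{\rm in}}\frac{P(u)^2}{4\ve^2}+\frac\mu2(\partial_2w)^2,\qquad\quad \mathcal R(u)=\frac12\int_{D_{\rm in}}(1-w^2)\sqrt\mu\,\partial_2^2\sqrt\mu,\\
\mathcal O(u)&=\int_{|d|\le L\ell}\frac{(\partial_\theta u)^2}{2r^2}+\int_{d<-L\ell}\frac{|\nabla u|^2}2+\frac{u^4}{4\ve^2}+\frac{|\mu|}{2\ve^2}\Big(u-\frac{\sqrt2\ve f_1}{|\mu|}\Big)^2 .
\end{align*}
Then $\mathcal I,\mathcal O\ge0$ and $|\mathcal R|\le C\int_{D_{\rm in}}|1-w^2|/d$. Below, $o(1)$ refers to $\ve\to0$ with $L$ fixed, and $C$ does not depend on $L$.

\begin{lemma}\label{split}
There are constants $c_{\ve,L}$, independent of $u$, with the following property. If $z$ and $\partial_sz$ remain bounded in the layer as $\ve\to0$, then
\[
\frac{\mathcal E_{\sqrt2}(u)}\ve=c_{\ve,L}+\mathcal I(u)+\mathcal R(u)+\mathcal O(u)+2\kappa\rho\int_0^{2\pi}J_{\alpha(\theta)}(z(\cdot,\theta);L,L)\,\dd\theta+o(1).
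\]
\end{lemma}

\begin{proof}
In the exterior we complete the square. In the layer $\mu=-\beta^2(s/2+o(1))$ and $f_1=\kappa\alpha+o(1)$. So, apart from the angular derivative, the energy of the layer is $2\kappa\rho\ve\iint\mathcal L_\alpha(z)\,\dd s\,\dd\theta+o(\ve)$.

In $D_{\rm in}$ the forcing cancels the term $-u\,\partial_1\mu/\sqrt2$ in \eqref{bog}. Moreover
\[
(\partial_2u)^2=\mu(\partial_2w)^2+(\partial_2\sqrt\mu)^2+(1-w^2)\sqrt\mu\,\partial_2^2\sqrt\mu+\tfrac12\partial_2\big((w^2-1)\partial_2\mu\big).
\]
Up to a constant, the energy of $D_{\rm in}$ is therefore $\ve(\mathcal I+\mathcal R)$ plus
\[
\int_{\partial D_{\rm in}}\frac{G(u)\cos\theta}{\sqrt2}+\frac\ve4(w^2-1)\,\partial_2\mu\,\sin\theta=2\kappa\rho\ve\int_0^{2\pi}B_\alpha(-L,z(-L,\theta))\,\dd\theta+o(\ve).
\]
Here we used $\sin^2\theta=1-4\alpha^2$. The logarithms in $J_\alpha$ are absorbed in $c_{\ve,L}$.
\end{proof}

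\begin{proof}[Proof of Theorem \ref{th3} (i)]
We have $\sqrt2\,\mathcal V(N)=\sigma\int_N\partial_1\mu^{3/2}$. So, with $\nu$ the outer normal,
\[
F_{\sqrt2}(N)=\sigma\int_{D\cap\partial^*N}\mu^{3/2}(1-\nu_1)\,\dd\mathcal H^1\ge0 .
\]
Equality holds exactly when $\partial_2\mathbf 1_N=0$ and $\partial_1\mathbf 1_N\le0$ in $D$. Hence $N=D\cap\{x_1<-t\}$ for some $t\in[0,\rho]$.

For $\tau\in[0,\rho]$ let $\varsigma_\tau(\theta)=\sgn(\rho\cos\theta+\tau)$ and
\[
\widetilde W(\tau)=\lambda\int_Df_1\sqrt\mu\,\sgn(x_1+\tau)+2\kappa\rho\int_0^{2\pi}\gamma\big(\varsigma_\tau(\theta)\alpha(\theta)\big)\,\dd\theta .
\]
Since $f_1\sqrt\mu=-\frac13\partial_1\mu^{3/2}$, the first term is the first term of $W_\lambda(\tau)$. By Lemma \ref{oneD}, the second term exceeds its value at $\tau=0$ by $2\kappa\rho\int\Lambda(|\alpha|)\,\dd\theta$, taken over the two arcs $-\tau<\rho\cos\theta<0$. Thus $\widetilde W-W_\lambda$ is constant. Put
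\[
\mathcal S_{\ve,L}=\frac{\mathcal E_{a(\ve)}(v)}\ve-c_{\ve,L},
\]
and note that $\mathcal E_{a(\ve)}(u)=\mathcal E_{\sqrt2}(u)+(\lambda+o(1))\ve\int f_1u$.

\emph{Step 1. For $0\le\tau<\rho$, $\limsup_{L\to\infty}\limsup_{\ve\to0}\mathcal S_{\ve,L}\le\widetilde W(\tau)$.}

Choose smooth functions $z^\pm(s,\theta)$, periodic in $\theta$, with $z^\pm(-L,\theta)=\pm\sqrt{L/2}+\alpha/(2L)$, $z^\pm(L,\theta)=\alpha/L$ and
\[
\int_0^{2\pi}\big(J_\alpha(z^\pm;L,L)-\overline J_L(\pm\alpha)\big)\,\dd\theta\le\frac1L .
\]
The integrand is nonnegative. Such functions are obtained by adding to $\pm z_0+\alpha\psi$ one of finitely many smooth compactly supported corrections, selected according to $\theta$, and then mollifying the correction in $\theta$.

Let $\chi$ be a compactly supported cutoff, equal to $1$ near $\overline D$, with $\int_{\{\chi\ne1\}}f_1^2\le1/L$. Define
\[
u^\pm=\pm\sqrt\mu+\eta\ \text{ in }D_{\rm in},\quad\text{where }\eta=\frac{\ve f_1}{\sqrt2\,\mu},\qquad u^\pm=\frac{\sqrt2\ve\chi f_1}{|\mu|}\ \text{ in the exterior}.
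\]
In the layer let $u^\pm/\beta$ be $z^\pm$ plus the function, affine in $s$, that makes $u^\pm$ continuous. This correction is $o(1)$ in $C^1$. Our test function is
\[
u=\frac{1+\tanh\xi}2\,u^++\frac{1-\tanh\xi}2\,u^-,\qquad \xi=\frac{x_1+\tau}{\sqrt2\ve}\max\big(\mu,\mu_\rad(\rho-L\ell)\big)^{1/2}.
\]

In the layer, $z$ and $\partial_sz$ are bounded, and $z(\cdot,\theta)\to z^\pm(\cdot,\theta)$ in $C^1$ when $\varsigma_\tau(\theta)=\pm1$. The sign switches over angles of order $\ell$, so the angular term in $\mathcal O$ is $O(\beta^2)=o(1)$. The exterior term is at most $C/L+o(1)$.

In $D_{\rm in}$ we have $u=\sqrt\mu\tanh\xi+\eta$, and
\[
P(u)=\frac{\ve\,\partial_1\mu}{\sqrt{2\mu}}\,\frac\xi{\cosh^2\xi}+\sqrt2\ve\,\partial_1\eta+\eta^2 .
\]
It follows that
\[
\frac{|P(u)|}\ve+\sqrt\mu\,|\partial_2w|\le C\Big(\frac\ve{d^2}+\frac{e^{-|\xi|}}{\sqrt d}\Big),\qquad |1-w^2|\le C\Big(\frac\ve{d^{3/2}}+e^{-|\xi|}\Big).
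\]
Since $e^{-|\xi|}\le|\xi|^{-1/3}$,
\[
\int_{D_{\rm in}}\frac{e^{-|\xi|}}d\le C\ve^{1/3}\int_{D_{\rm in}}d^{-7/6}|x_1+\tau|^{-1/3}=O(\ve^{2/9}).
\]
Hence $\mathcal I(u)+|\mathcal R(u)|\le CL^{-3/2}+o(1)$. We apply Lemma \ref{split} and let $\ve\to0$, using dominated convergence. Then we let $L\to\infty$, using Lemma \ref{oneD} and Fatou's lemma for $C-\overline J_L$. This proves Step 1.

\emph{Step 2. $\liminf_{L\to\infty}\liminf_{\ve\to0}\mathcal S_{\ve,L}\ge\widetilde W(t)$.}

By \eqref{bd}, Lemma \ref{split} applies to $u=v$, and $|z|\le K_0$ for $|s|\le1$ if $K_0$ is large. So $J_\alpha(z;L,L)\ge-C$ for every $\theta$. By Lemma \ref{blow} (i) and a covering argument,
\[
\int_{\delta<d<2\delta}\frac{(1-w^2)^2}d\le C\ve\delta^{-3/2}\qquad\text{for }\delta\ge L\ell .
\]
Summing over dyadic $\delta$, with the Cauchy--Schwarz inequality on each annulus for the second estimate, we get
\begin{equation}\label{pot}
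\int_{D_{\rm in}}\frac{(1-w^2)^2}d\le CL^{-3/2},\qquad|\mathcal R(v)|\le CL^{-3/4}.
\end{equation}
Step 1 now implies $\mathcal I(v)\le C+o(1)$ for large $L$. Together with \eqref{pot}, this gives
\begin{equation}\label{trace}
\int_{D_{\rm in}}|1-w^2|\,|\partial_2w|\le CL^{-3/4}+o(1).
\end{equation}

This estimate carries the sign of $v$ from the interior to the layer. By Theorem \ref{th2} (i), $w(x_1,0)\to\sgn(x_1+t)$ locally uniformly in $(-\rho,\rho)\setminus\{-t\}$. If $w$ has the opposite sign at an end of the vertical chord of $D_{\rm in}$ through $(x_1,0)$, then $\int|1-w^2||\partial_2w|\,\dd x_2\ge\frac12$ along that chord. By \eqref{trace}, such $x_1$ form a set of measure at most $CL^{-3/4}+o(1)$. Hence $\varsigma_t(\theta)z(-L,\theta)\ge0$ outside a set of angles of measure at most $CL^{-3/8}+o(1)$. Since $J_\alpha\ge-C$ and $\underline J_L\le C$,
\[
\int_0^{2\pi}J_\alpha(z;L,L)\,\dd\theta\ge\int_0^{2\pi}\underline J_L(\varsigma_t\alpha)\,\dd\theta-CL^{-3/8}-o(1).
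\]
We drop $\mathcal I$ and $\mathcal O$ in Lemma \ref{split}. Step 2 then follows from \eqref{pot}, Lemma \ref{oneD} and Fatou's lemma.

The two steps give $W_\lambda(t)\le W_\lambda(\tau)$ for all $\tau<\rho$, and by continuity for $\tau=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3} (ii), (iii)]
Let $T=\sqrt{\rho^2-t^2}$ and
\[
S(t)=\frac1t\int_\R\big(\sqrt{\mu^+}\,|\partial_1\mu|\big)(t,x_2)\,\dd x_2\le CT^2 .
\]
For $0<t<\rho$ we have
\[
W_\lambda'(t)=tS(t)\big(\Phi(t)-\lambda\big),\qquad \Phi(t)=4\kappa\rho\cdot\frac{\Lambda(t/(2\rho))}{tT^2}\cdot\frac1T\cdot\frac{T^2}{S(t)} .
\]
The Taylor series of $-\ln\cos$ is even with positive coefficients, and $\Lambda(\frac12)=0$. Therefore
\[
\Lambda(\tau/2)=\tau\sum_{n\ge1}c_n(1-\tau^{2n})\quad\text{on }[0,1],\qquad\text{with }c_n>0 .
\]
So $\Lambda(t/(2\rho))/(tT^2)$ is positive and increasing, with a positive limit at $t=0$. Consequently $\Phi>0$, and $\Phi(t)\to\infty$ as $t\to\rho$.

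It follows that $\rho$ never minimizes $W_\lambda$, and that $0$ is the only minimizer for $\lambda\le0$. By \eqref{W}, the minimizers tend to $\rho$ as $\lambda\to+\infty$. The cases $\lambda=\pm\infty$ follow by comparison with finite $\lambda$, since $\{v<0\}$ increases with $a$ by Theorem \ref{th1}. This proves (ii).

Under the hypothesis of (iii) we can write $\mu=\omega(\rho^2-|x|^2)$ in $D$, where $\omega$ is increasing and convex and $\omega(0)=0$. Then
\[
\frac{S(t)}{T^2}=\frac2T\int_{-1}^1(\sqrt\omega\,\omega')\big(T^2(1-y^2)\big)\,\dd y .
\]
This is nondecreasing in $T$, because $\omega(s)/s$ and $\omega'(s)$ are nondecreasing. Hence $\Phi$ increases strictly from $\Phi(0^+)=2\kappa\ln2/(\rho S(0^+))=\lambda_c$ to $+\infty$. The minimizer of $W_\lambda$ is thus $0$ for $\lambda\le\lambda_c$, and $\Phi^{-1}(\lambda)$ for $\lambda>\lambda_c$.
\end{proof}

\end{document}
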